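\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheoremstyle{Normal}{}{}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{Normal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}

\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tol}{\operatorname{tol}}

\title{Weakly Reversible Reaction Networks Within Interacting Compartments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
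Weakly reversible stochastic mass-action networks were recently shown to be non-explosive and positive recurrent. We ask whether this stability survives inside compartments that enter, exit, coagulate, and fragment at a rate that grows with their contents. Earlier general results for this model need a linear Lyapunov function for the chemistry. We treat every weakly reversible chemistry, with any number of species, reactions of any order, and arbitrary rate constants. Without coagulation, the model is non-explosive for every rule of sharing molecules between daughters, and it passes from transience to positive recurrence at a finite exit rate, which we identify. With coagulation, binomial sharing, and a fragmentation rate comparable to the total content, it is non-explosive, and exponentially ergodic for every positive exit rate. Some restriction is necessary: a reversible network of deficiency zero can explode when coagulation is combined with biased sharing. The main tool is a Lyapunov function that, at each scale, stays within a bounded distance of a norm.
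\end{abstract}

\section{Introduction}

A central aim in the theory of chemical reaction networks (CRNs) is to deduce long-term behavior from the reaction graph alone. The best-known hypothesis of this kind is weak reversibility, which asks that every reaction lie on a directed cycle. Complex balanced networks, which form a subclass, have product-form stationary distributions \cite{ACK} and do not explode \cite{ACKK}. Anderson and Kim \cite{AK} conjectured that weak reversibility by itself implies positive recurrence. This was proved for two species in \cite{AACLM}, and in general by Cappelletti and Cuniberti \cite{CC} and by Peng, Deng, Zou and Li \cite{PDZL}.

Those theorems concern a single well-mixed vessel. Much of biochemistry takes place in cells and organelles that divide and fuse. Duso and Zechner \cite{DZ} proposed a Markov model for a population of such compartments, each carrying a copy of a CRN. Anderson and Howells \cite{AH} studied the case where compartment events ignore the contents, and found that the population explodes exactly when the chemistry does. Anderson, Howells and Rojas La Luz \cite{AHR} let the fragmentation rate be proportional to the count of a designated species, so that molecules create compartments and compartments create molecules. They proved non-explosivity and positive recurrence for chemistries with suitable linear Lyapunov functions. They conjectured that every non-explosive chemistry gives a non-explosive population \cite[Conjecture 3.6]{AHR}, and they conjectured the transience threshold for the chemistry $0\leftrightarrows S$ \cite[Remark 4.8]{AHR}. Related models with one continuous content variable appear in \cite{BT,MS}.

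Linear Lyapunov functions are not available for weakly reversible networks in general. Already $2S\leftrightarrows 2S+Y$ has none. The results of \cite{CC,PDZL} do not fill the gap. Their Lyapunov functions are built on one communicating class and grow at least exponentially, whereas fragmentation and coagulation move contents between classes at unbounded rates. In this paper we prove the following for every weakly reversible chemistry.
\begin{itemize}
\item Without coagulation, the population never explodes, however the molecules are shared between daughters (Theorem \ref{thm:nonexp}). It is transient below a finite exit rate $\kappa^*$ and, under a logarithmic moment condition on the inflow, positive recurrent above it (Theorem \ref{thm:threshold}).
\item With coagulation, binomial sharing, and a fragmentation rate comparable to the total content, the population never explodes (Theorem \ref{thm:nonexp-coag}). If the inflow has finite mean, it is exponentially ergodic for every positive exit rate (Theorem \ref{thm:ergodic}).
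\end{itemize}
Thus Conjecture 3.6 of \cite{AHR} holds for all weakly reversible chemistries in the absence of coagulation. Proposition \ref{prop:explodes} shows that, with coagulation, it fails even for a reversible network of deficiency zero. The threshold conjecture follows from Theorem \ref{thm:threshold} when the degradation rate is positive (Corollary \ref{cor:gap}).

The positive results all rest on Proposition \ref{prop:key}, whose proof borrows two ideas. From \cite{CC,PDZL} comes the use of the weighted count of the molecules that a reaction leaves untouched, together with Dickson's lemma. From \cite{OAI} comes the selection of finitely many weight vectors, each with its own tolerance. What is new is that the resulting function works on all classes at once, stays close to a norm, tolerates frequent interruptions of the chemistry, and is almost unaffected by binomial splitting. No result of those three papers is assumed.

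Section \ref{sec:model} defines the model. Section \ref{sec:explosion} treats explosion and Section \ref{sec:recurrence} treats recurrence. Appendix \ref{app} proves Proposition \ref{prop:key}.

\section{Mathematical Models}\label{sec:model}

\subsection{Stochastic Reaction Networks}

A CRN on $d$ species is a finite set of reactions $\nu\to\nu'$ between complexes $\nu,\nu'\in\ZZ_{\ge0}^d$. With positive rate constants $\kappa_{\nu\to\nu'}$, stochastic mass-action kinetics gives the Markov chain on $\ZZ^d_{\ge0}$ with generator
\[
\cA f(x)=\sum_{\nu\to\nu'}\kappa_{\nu\to\nu'}\prod_{i=1}^d\binom{x_i}{\nu_i}\,\big(f(x-\nu+\nu')-f(x)\big).
\]
We call this chain the \emph{chemistry}. It is \emph{weakly reversible} if, for each reaction $\nu\to\nu'$, some directed path of reactions leads from $\nu'$ to $\nu$. We write $|x|=\sum_ix_i$, and we fix an integer $m\ge1$ with $|\nu|\le m$ for all complexes.

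\subsection{Compartments That Fragment and Coagulate}

A state $n$ of the compartment model $N$ is a finite multiset $\{x_1,\dots,x_C\}$ of elements of $\ZZ_{\ge0}^d$. Here $C=C(n)$ is the number of compartments, and $M=M(n)=\sum_i|x_i|$ is the total content. Adding a compartment in state $x$ gives the state $n+e_x$. The transitions are as follows.
\begin{itemize}
\item Each compartment evolves according to the chemistry.
\item At rate $\kappa_I$, a compartment enters, with state drawn from a distribution $\mu$.
\item Each compartment exits, with its contents, at rate $\kappa_E$.
\item Each unordered pair of compartments coagulates at rate $\kappa_C$, and the contents are added.
\item A compartment in state $x$ fragments at rate $F(x)$. With probability $\psi(x,y)$ the daughters have states $y$ and $x-y$, where $0\le y\le x$.
\end{itemize}
Throughout we assume that, for some $\kappa_F>0$,
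\[
0\le F(x)\le\kappa_F(1+|x|).
\]
The model of \cite{AHR} is the case $F(x)=\kappa_FS(x)$, where $S(x)$ is the count of a designated species. We call $\psi$ \emph{binomial} if each molecule picks a daughter by an independent fair coin toss. The generator of $N$ is $\cL$, and $\cL_0$ is the generator with the inflow removed.

We use two standard criteria \cite[Theorems 2.1 and 6.1]{MT}. Let $\cV\ge0$ have finite sublevel sets. If $\cL\cV\le K\cV+K$, then the chain is non-explosive. If $\cL\cV\le K-c\cV$ with $c>0$, and some state can be reached from every state, then the chain is \emph{exponentially ergodic}: it has a unique stationary distribution, to which it converges exponentially fast in total variation from every state. Inflows occur at the times of a Poisson process, so to prove non-explosivity it suffices to consider $\cL_0$, as in \cite{AHR}.

The letters $c$ and $K$ denote positive constants that may change from line to line. They never depend on the state or on the scale $R$ introduced below.

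\section{Non-Explosivity of Compartment Models}\label{sec:explosion}

\subsection{A Substitute for Linear Lyapunov Functions}

Linear functions suit compartment models because fragmentation and coagulation preserve their sum over compartments. The next proposition supplies a replacement for compartments with roughly $R$ molecules. A \emph{gauge} is a maximum of finitely many linear forms on $\RR^d_{\ge0}$ with nonnegative coefficients. Gauges are nondecreasing, subadditive and homogeneous.

\begin{prop}\label{prop:key}
Let the chemistry be weakly reversible and let $\eta\in(0,1)$. There are $\zeta\in(0,\eta/10)$ and $H,K,R_0<\infty$ such that for every $R\ge R_0$ there is a random gauge $\Phi=\Phi_R$ with the following properties. Parts (i), (ii) and (iv) hold for every realization.
\begin{enumerate}
\item[(i)] $(1-R^{-\zeta})|x|\le\Phi(x)\le|x|$ for all $x$.
\item[(ii)] If $R\le|x|\le4R$, $0\le y\le x$ and $R^{1/3}\le|y|\le|x|/2$, then $\Phi(x)-\Phi(x-y)\ge|y|/(20d)$.
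\item[(iii)] If $x\in\ZZ^d_{\ge0}$, $R^{1-\zeta}\le|x|\le R^{1+\zeta}$, and $(Y,x-Y)$ is a binomial splitting independent of $\Phi$, then
\[
\EE\big[\Phi(Y)+\Phi(x-Y)-\Phi(x)\big]\le K/\log R.
\]
\item[(iv)] Let $\Lambda\ge1$. Let $G:\RR\to\RR$ be nondecreasing, $1$-Lipschitz, and constant on each of $(-\infty,R^{1-\zeta}]$ and $[R^{1+\zeta},\infty)$. There is a function $g$ on $\ZZ^d_{\ge0}$, depending measurably on the realization, such that $G(\Phi-H)\le g\le G(\Phi)$ and
\[
\cA g+\rho\,\big(G(\Phi)-g\big)\le\eta\rho+\Lambda R^{-\eta/3}\qquad\text{for all }0\le\rho\le\Lambda .
\]
\end{enumerate}
\end{prop}

In (iv), $\rho$ will be the rate at which a compartment takes part in fragmentation or coagulation. Such an event may destroy the correction $G(\Phi)-g$. The inequality says that the chemistry pays for this loss, up to $\eta$ per event. The proof is in Appendix \ref{app}.

Summing over scales gives a single Lyapunov function of polynomial growth.

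\begin{prop}\label{prop:V}
Let the chemistry be weakly reversible, $q\ge2$ and $\varepsilon>0$. There are $K<\infty$ and $V:\ZZ^d_{\ge0}\to[1,\infty)$, with $V(x)/|x|^q\to1$ as $|x|\to\infty$, such that
\[
\cA V(x)+\rho\,\big(V(y)+V(x-y)-V(x)\big)\le\varepsilon V(x)+K
\]
whenever $0\le y\le x$ and $0\le\rho\le\kappa_F(1+|x|)$.
\end{prop}

\begin{proof}
Take $\eta$ small and $R_0$ large. For each power of two $R\ge R_0$, fix a realization $\Phi_R$. Let $G_R$ be the continuous function that vanishes on $(-\infty,R]$, has derivative $\frac q2s^{q-1}$ on $(R,4R)$, and is constant afterwards. Apply (iv) to $G_R$ divided by its Lipschitz constant, with $\Lambda=10(1+\kappa_F)R$, and scale back to obtain $g_R$. Put
\[
V=1+\sum_Rg_R,\qquad V_0=1+\sum_RG_R(\Phi_R),
\]
so that $V\le V_0$. Almost every large $s$ lies in exactly two of the intervals $(R,4R)$. Hence (i) gives
\begin{equation}\label{eq:V0}
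V_0(x)\le1+|x|^q,\qquad V_0(x)=|x|^q+O(|x|^{q-\zeta}).
\end{equation}
For large $|x|$, only the at most five scales $R\in[|x|/8,2|x|]$ contribute to $\cA V(x)$ or to $V_0(x)-V(x)$. Therefore $V_0(x)-V(x)=O(|x|^{q-1})$, and
\[
\cA V(x)+\rho\,\big(V_0(x)-V(x)\big)\le K_1(\eta+o(1))|x|^q,
\]
where $K_1$ depends only on $q$ and $\kappa_F$. Choose $\eta<\varepsilon/K_1$. It remains to show that
\begin{equation}\label{eq:superadd}
V_0(y)+V_0(x-y)-V_0(x)\le o(|x|^{q-1})
\end{equation}
uniformly in $y$. By symmetry assume $|y|\le|x|/2$.

If $|y|\le|x|^{1/3}$, then $V_0(x-y)\le V_0(x)$ and $V_0(y)\le1+|x|^{q/3}$, which suffices. If $|x|^{1/3}\le|y|\le|x|^{1-\zeta/2}$, choose the scale with $3R/2\le|x|<3R$. Both $\Phi_R(x)$ and $\Phi_R(x-y)$ lie in $[R,4R]$, so (ii) gives
\[
V_0(x)-V_0(x-y)\ge cR^{q-1}|y|\ge1+|y|^q\ge V_0(y).
\]
Finally, if $|y|\ge|x|^{1-\zeta/2}$, then $|x|^q-|x-y|^q-|y|^q\ge|x|^{q-1}|y|\ge|x|^{q-\zeta/2}$, which exceeds the errors in \eqref{eq:V0}. This proves \eqref{eq:superadd}.
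\end{proof}

\subsection{Compartments Without Coagulation}

\begin{theorem}\label{thm:nonexp}
Suppose that the chemistry is weakly reversible and $\kappa_C=0$. Then $N$ is non-explosive, for every $F$, $\psi$, $\mu$, $\kappa_I$ and $\kappa_E$.
\end{theorem}

\begin{proof}
Take $V$ from Proposition \ref{prop:V} and set $\cV(n)=\sum_iV(x_i)$. This function has finite sublevel sets. Applying the proposition with $\rho=F(x_i)$ and averaging over $\psi$ gives
\begin{equation}\label{eq:branch}
\cL_0\cV\le\varepsilon\cV+KC\le(\varepsilon+K)\cV.\qedhere
\end{equation}
\end{proof}

\subsection{Compartments With Coagulation}

Coagulation is harder to handle. A population of total content $R^2$ has about $R$ compartments, and each takes part in about $R$ events per unit time. An average gain of more than a few molecules per event could therefore cause an explosion. The following condition prevents this.

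\begin{condition}\label{con}
We have $\kappa_C>0$, the rule $\psi$ is binomial, and $F(x)\ge\kappa_F'|x|$ for some $\kappa_F'>0$.
\end{condition}

\begin{theorem}\label{thm:nonexp-coag}
Suppose that the chemistry is weakly reversible and Condition \ref{con} holds. Then $N$ is non-explosive, for every $\mu$, $\kappa_I$ and $\kappa_E$.
\end{theorem}

This is immediate from the following proposition, which we use again in Section \ref{sec:recurrence}.

\begin{prop}\label{prop:drift}
Under the hypotheses of Theorem \ref{thm:nonexp-coag}, there is a function $\cV\ge1$ with finite sublevel sets such that
\[
\cL_0\cV\le K\cV\qquad\text{and}\qquad \cV(n+e_x)\le\cV(n)+K(1+|x|).
\]
If $\kappa_E>0$, it can be chosen so that $\cL_0\cV\le K-c\cV$.
\end{prop}

\begin{proof}
We build a function $W_R$ for each scale, bound its drift in Steps 2 to 4, and then minimize over scales.

\medskip\noindent\textbf{Step 1 (The function at scale $R$).}
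Choose $\eta\in(0,1)$, with $3\eta\kappa_F<\kappa_E$ if $\kappa_E>0$. Take $\zeta$ from Proposition \ref{prop:key} and an integer $r\ge8/\zeta$. Take $V$ from Proposition \ref{prop:V} with $q=r$, so that $V(x)\asymp(1+|x|)^r$ and $\cA V\le KV$. For large $R$ put
\[
L=R^{1-\zeta},\qquad\omega(s)=\min\{1,(L/s)^{r+1}\},\qquad p(s)=\int_s^\infty\omega(t)\,dt.
\]
Then $p$ is decreasing, $p\le2L$, and $p(s)\asymp L\min\{1,(L/s)^r\}$. Let $G(s)=s+p(s)$ on $[0,R^{1+\zeta}]$, extended by constants. This function is constant on $[0,L]$, so (iv) applies with $\Lambda=R^{1+\zeta}$. Averaging over $\Phi$, define
\[
\bar g=\EE g+2\eta,\qquad\bar G=\EE\,G(\Phi)+2\eta .
\]
Finally set
\[
P=R^{-r-1}\sum_iV(x_i),\qquad Q=(C/R)^{r+2},
\]
\[
W_R=\sum_i\bar g(x_i)+Rp(C)+P+Q,\qquad U_R=M+P+Q.
\]
The terms involving $p$ penalize small compartments and small populations, while $P$ and $Q$ penalize large ones.

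If $|x|\le R^{1+\zeta}$, then $|\bar g(x)-|x||\le R^{-\zeta}|x|+3L$. For larger $x$, both $|x|$ and $\bar g(x)$ are $o(R^{-r-1}V(x))$. Moreover $LC\le R^{2-\zeta/2}+R^{-2}Q$ and $Rp(C)\le2R^{2-\zeta}$. Hence, uniformly in $n$ as $R\to\infty$,
\begin{equation}\label{eq:WU}
W_R=(1+o(1))U_R+o(R^2).
\end{equation}
In Steps 2 to 4 we assume $U_R(n)\le3R^2$. The bounds on $P$ and $Q$ then give $C\le R^{1+\zeta/2}$ and $|x_i|\le R^{1+\zeta/2}$ for all $i$.

\medskip\noindent\textbf{Step 2 (The main term).}
For a fragmentation of $x=x_i$ we have
\[
\EE\big[\bar G(Y)+\bar G(x-Y)\big]-\bar G(x)\le2\eta+K/\log R+Kp(|x|).
\]
For $|x|\le L$ this holds because $G$ equals $p(0)\le Kp(|x|)$ on $[0,L]$. For $|x|>L$ it follows from (iii) and the bound $\EE\,p(\Phi(Y))\le Kp(|x|)$, which holds because $|Y|<|x|/3$ has probability at most $e^{-c|x|}$. For a coagulation, subadditivity of $\Phi$ and monotonicity of $G$ and $p$ give
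\[
\bar G(x_i+x_j)-\bar G(x_i)-\bar G(x_j)\le-2\eta-\tfrac12\big(p(|x_i|)+p(|x_j|)\big).
\]
Since $\bar g\le\bar G$, replacing $\bar G$ by $\bar g$ costs at most $(\bar G-\bar g)(x_i)$ for each compartment that enters an event. Compartment $i$ does so at rate $\rho_i=F(x_i)+\kappa_C(C-1)\le\Lambda$. By (iv), these costs and the chemistry together contribute at most
\[
\eta\sum_i\rho_i+C\Lambda R^{-\eta/3}=\eta\sum_iF(x_i)+\eta\kappa_CC(C-1)+o(R^2).
\]
The middle term cancels against the $-2\eta$ from the coagulations. Exits contribute $-\kappa_EM+o(R^2)$. Altogether,
\begin{equation}\label{eq:main}
\cL_0\sum_i\bar g(x_i)\le(3\eta\kappa_F-\kappa_E)M+T+o(R^2),
\end{equation}
where $T=\sum_ip(|x_i|)\big(K(1+|x_i|)-\frac12\kappa_C(C-1)\big)$.

\medskip\noindent\textbf{Step 3 (Small compartments).}
A summand of $T$ is positive only if $1+|x_i|\ge c(C-1)$, and it is then at most $KL^2\min\{1,(L/C)^{r-1}\}$. Hence $T\le K\max(C,L)^3\omega(C)$. The count $C$ increases at rate at least $\kappa_F'M$ and decreases at rate at most $KC^2$. Since $p'=-\omega$,
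\[
T+\cL_0\big[Rp(C)\big]\le\omega(C)\big(K\max(C,L)^3+KRC^2-cRM\big).
\]
If $C\ge R^{1-\zeta/2}$, then $\omega(C)\le R^{-4}$ and the right side is at most $1$. Otherwise the bracket is at most $KR^{3-\zeta}-cRM$. Thus
\begin{equation}\label{eq:small}
T+\cL_0\big[Rp(C)\big]\le1+(KR^{3-\zeta}-cRM)_+ .
\end{equation}

\medskip\noindent\textbf{Step 4 (Large compartments and large populations).}
Write $z=C/R$. Since $V(x)\sim|x|^r$, binomial fragmentation gives
\[
F(x)\big(\EE[V(Y)+V(x-Y)]-V(x)\big)\le K-c(1+|x|)^{r+1}.
\]
Also $V(x+x')\le K(V(x)+V(x'))$. Therefore
\[
\cL_0P+RP\le R^{-r-1}\sum_i\Big(K(C+R)(1+|x_i|)^r-c(1+|x_i|)^{r+1}\Big)\le KR(1+z)^{r+2}.
\]
The count $C$ increases at rate at most $KR^2$ and decreases at rate at least $\kappa_C\binom C2$, so $\cL_0Q\le KR(1+z)^{r+1}-cRz^{r+3}$. Adding the two bounds gives $\cL_0(P+Q)\le KR-R(P+Q)$. Together with \eqref{eq:main} and \eqref{eq:small}, this yields
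\[
\cL_0W_R\le(3\eta\kappa_F-\kappa_E)M-R(P+Q)+(KR^{3-\zeta}-cRM)_++o(R^2).
\]
Suppose also that $U_R\ge2^{-r-5}R^2$. Then either $M\ge2^{-r-6}R^2$ and the positive part vanishes, or $P+Q\ge2^{-r-6}R^2$ and the term $-R(P+Q)$ dominates. For large $R$ we conclude that
\begin{equation}\label{eq:WR}
\cL_0W_R\le KR^2,\qquad\text{and}\qquad\cL_0W_R\le-cR^2\ \text{ if }\kappa_E>0.
\end{equation}

\medskip\noindent\textbf{Step 5 (Minimizing over scales).}
Fix a large power of two $R_1$ and define
\[
\cV(n)=\min\{R+W_R(n)/R:\ R\ge R_1\text{ a power of two}\}.
\]
Let $R$ attain the minimum, and note that $U_{2R}\le U_R\le2^{r+2}U_{2R}$ at every scale. Comparison with $2R$ gives $W_R-W_{2R}/2\le R^2$. By \eqref{eq:WU}, $U_R\le3R^2$, and so $R\le\cV\le5R$. If $R>R_1$, comparison with $R/2$ gives $W_{R/2}\ge R^2/4$, and hence $U_R\ge2^{-r-5}R^2$.

For each $R$, only finitely many states have $U_R\le3R^2$. Thus $\cV$ has finite sublevel sets, and \eqref{eq:WR} applies outside a finite set. Since $\cV\le R+W_R/R$ with equality at $n$, we have $\cL_0\cV(n)\le\cL_0W_R(n)/R$. This gives both drift bounds.

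Adding a compartment with $|x|\le R$ raises $W_R$ by at most $KR$, and so raises $\cV$ by at most $K$. If $|x|>R$, take the power of two $R'\in[|x|,2|x|)$. Then $U_{R'}(n+e_x)\le KR'^2$, so $\cV(n+e_x)\le K|x|$.
\end{proof}

\subsection{A Reversible Chemistry That Explodes}

The next example shows that the hypothesis $\kappa_C=0$ cannot be dropped from Theorem \ref{thm:nonexp}, and that binomial sharing cannot be replaced by arbitrary sharing in Theorem \ref{thm:nonexp-coag}.

\begin{example}\label{ex}
Consider the chemistry
\[
E+2S\leftrightarrows E+3Y,\qquad2Y\leftrightarrows Y+S,\qquad0\leftrightarrows E .
\]
It has six complexes, three linkage classes and rank three, so its deficiency is zero. Write $x=(s,y,e)$ and $\varepsilon=1/200$. Choose the rate constants so that the left-to-right and right-to-left rates are, respectively,
\[
es(s-1)\ \text{ and }\ ey(y-1)(y-2),\qquad y(y-1)\ \text{ and }\ \varepsilon ys,\qquad1\ \text{ and }\ e .
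\]
Let $\kappa_I=\kappa_E=0$ and $\kappa_C=1$. Let $F$ be any function with $s\le F(x)\le|x|$; the choice $F(x)=s$ gives a model of the type in \cite{AHR}. Call a compartment \emph{active} if $e\ge1$. When an active compartment fragments, its daughters are $(s,0,e)$ and $(0,y,0)$. When an inactive one fragments, one daughter is empty.\hfill$\triangle$
\end{example}

Active compartments turn two $S$ into three $Y$ and eject them. Inactive compartments turn each $Y$ into an $S$, and coagulation brings the $S$ back. This cycle speeds up as the population grows.

\begin{prop}\label{prop:explodes}
Start Example \ref{ex} from one compartment in state $(s_0,0,1)$. Then $N$ explodes with probability tending to one as $s_0\to\infty$.
\end{prop}

\begin{proof}
Let $A$ be the number of active compartments and $\hat E$ the total number of enzymes $E$. Write $v=s+y$, and let $\hat M$ be the sum of $v$ over all compartments. Define
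\[
Z=\sum_{\rm active}(3s+2y)+\tfrac52\sum_{\rm inactive}v,\qquad J=\sum_{\rm active}yF(x).
\]
Then $2\hat M\le Z\le3\hat M$. The only changes of $Z$ are the following.
\begin{itemize}
\item In an active compartment, $2Y\to Y+S$ adds $1$, the reverse reaction subtracts $1$, and fragmentation adds $y/2$.
\item An inactive compartment becomes active or joins an active one at rate $1+A$, and this adds $(s-y)/2$.
\item An active compartment loses its last enzyme at rate at most $1$, and this subtracts at most $v/2$.
\end{itemize}
In particular, for large $Z$, each jump multiplies $Z$ by a factor in $[2/3,3/2]$. Let $T$ be the first time $t$ at which one of the following holds:
\[
t=1,\qquad\max(C,\hat E)>Z^{0.51},\qquad A>Z^{0.26},\qquad Z<Z(0)^{0.99}.
\]
We divide the time before $T$ into stages. A stage that begins with $Z=R$ ends when $Z$ leaves $(R/2,2R)$, when $T$ occurs, or when a time $R^{-0.1}$ has elapsed, whichever is first. Let $\tau$ be its length, and write $\av f=\EE\int_0^\tau f\,dt$, with time measured from the start of the stage. During a stage the chain stays in a finite set, so Dynkin's formula applies. We have $R/6\le\hat M\le R$, $\max(C,\hat E)\le KR^{0.51}$ and $A\le KR^{0.26}$.

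\medskip\noindent\textbf{Step 1 (Inactive compartments are rich in $S$).}
Call an inactive compartment \emph{ripe} if $y\le2s/3$, and \emph{unripe} otherwise. Let $\hat M_{\rm r}$ and $\hat M_{\rm u}$ be the sums of $v$ over these two kinds. The function $\phi=(y-s/2)_+^2/v$, with $\phi=0$ at $v=0$, is convex and homogeneous, hence subadditive, and $\phi\le v$. Its drift under $2Y\leftrightarrows Y+S$ is at most
\[
v^{-1}\Big(3(y-s/2)_+\big(\varepsilon ys-y(y-1)\big)+Kv^2\Big)\le-cv^2\one_{\{y>2s/3\}}+Kv.
\]
The only other increases of $\sum_{\rm inactive}\phi$ are by $y$ when an active compartment fragments, and by at most $v$ when one becomes inactive. Dynkin's formula gives $\av{\sum_{\rm unripe}v^2}\le K(R+\av J)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:unripe}
\av{\hat M_{\rm u}}\le KR^{0.205}(R+\av J)^{1/2}.
\end{equation}

\medskip\noindent\textbf{Step 2 ($Z$ seldom falls).}
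By \eqref{eq:unripe}, the expected sum of the downward jumps of $Z$ is at most
\[
\varepsilon\av J+\av{(1+A)\hat M_{\rm u}}+\av{\hat M}\le\varepsilon\av J+o(R+\av J).
\]
Ripe compartments have $s-y\ge v/5$, so the expected sum of the upward jumps is at least
\[
\tfrac12\av J+\Big\langle\sum_{\rm active}y(y-1)\Big\rangle+\tfrac1{10}\av{A\hat M_{\rm r}}.
\]
The net increase is at most $2R$. It follows that, for large $R$,
\begin{equation}\label{eq:J}
\av J\le5R,\qquad\Big\langle\sum_{\rm active}y(y-1)\Big\rangle+\av{A\hat M_{\rm r}}\le KR .
\end{equation}
By Markov's inequality, the stage ends with $Z\le R/2$ with probability at most $10\varepsilon+o(1)$.

\medskip\noindent\textbf{Step 3 (Stages are short).}
Let $y_*=\lceil R^{0.15}\rceil$ and consider $\sum_{\rm active}(y_*-y)_+$, which is at most $Ay_*$. In an active compartment with $y<y_*$, the reaction $E+2S\to E+3Y$ lowers this sum at rate at least $s(s-1)$. The drift from all increases is at most $K(\hat Ey_*^3+Ay_*^2+Ry_*+Cy_*)\le KR^{1.15}$. Hence
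\[
\Big\langle\sum_{\rm active}s(s-1)\one_{\{y<y_*\}}\Big\rangle\le KR^{1.05}.
\]
The Cauchy--Schwarz inequality, applied to this bound and to \eqref{eq:J}, gives $\av{\sum_{\rm active}(y+s\one_{\{y<y_*\}})}\le KR^{0.61}$. Also $\av{\sum_{\rm active}s\one_{\{y\ge y_*\}}}\le\av J/y_*\le5R^{0.85}$. With \eqref{eq:unripe} we get
\[
\av{\hat M-\hat M_{\rm r}}\le KR^{0.85}.
\]
Therefore $R\av A/6\le\av{A\hat M_{\rm r}}+KR^{1.11}$, and so $\av A\le KR^{0.11}$.

The count $A$ increases at rate $C-A$ and decreases at rate at most $A+\binom A2$. Thus $\av C\le KR^{0.26}(1+\av A)\le KR^{0.37}$. The count $C$ increases at rate at least $\frac35\hat M_{\rm r}$ and decreases at rate $\binom C2$. Thus $\av{\hat M_{\rm r}}\le KR^{0.51}(1+\av C)\le KR^{0.88}$. Since $\hat M\ge R/6$, we obtain $\EE\tau\le KR^{-0.12}$. The time limit is therefore reached with probability $o(1)$.

\medskip\noindent\textbf{Step 4 (Conclusion).}
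Let $R_k$ be the value of $Z$ at the start of stage $k$, with $R_k=\infty$ if $T$ has already occurred. By Steps 2 and 3, $R_{k+1}\ge2R_k$ with conditional probability at least $9/10$, and always $R_{k+1}\ge R_k/3$. Hence
\[
\EE[1/R_{k+1}\mid\text{the past}]\le0.8/R_k .
\]
It follows that $R_k\to\infty$ almost surely and that the expected total length of the stages is at most $KZ(0)^{-0.1}$. So, with probability tending to one, the stages are over before time $1$, and $N$ explodes unless one of the last three conditions defining $T$ is met. It remains to rule these out.

Let $Z^*$ be the running maximum of $Z$. By the maximal inequality for supermartingales, once $R_k\ge2^j$, a later $R_{k'}$ is below $100\cdot2^{0.99j}$ with probability at most $K2^{-0.01j}$. Summing over $j\ge\lfloor\log_2Z(0)\rfloor$ shows that $Z\ge(Z^*)^{0.99}$ up to and including time $T$, with probability tending to one.

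Next fix a power of two $R\ge Z(0)$, and run the chain until $T$ or until $Z>R$. The count $C$ increases at rate at most $2R$ and decreases at rate $\binom C2$. Comparison with a birth--death chain shows that $C\le R^{0.502}$, except with probability $O(1/R)$. Both $\hat E$ and $A$ increase at rate at most $C$, and $A$ decreases at rate at least $\binom A2$. In the same way, $\hat E\le R^{0.503}$ and $A\le R^{0.255}$, except with probability $O(1/R)$. Sum over $R$. With probability tending to one, up to and including time $T$,
\[
\max(C,\hat E)\le(2Z^*)^{0.503}\le Z^{0.51},\qquad A\le(2Z^*)^{0.255}\le Z^{0.26}.
\]
So none of the three conditions is met.
\end{proof}

\section{Positive Recurrence of Compartment Models}\label{sec:recurrence}

We first show that, under Condition \ref{con}, any positive exit rate stabilizes the population.

\begin{theorem}\label{thm:ergodic}
Suppose that the chemistry is weakly reversible, Condition \ref{con} holds, $\kappa_E>0$, and $\sum_x\mu(x)|x|<\infty$. Then $N$ is exponentially ergodic, and the state with no compartments is positive recurrent.
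\end{theorem}

\begin{proof}
The function in Proposition \ref{prop:drift} satisfies
\[
\cL\cV\le\cL_0\cV+K\kappa_I\sum_x\mu(x)(1+|x|)\le K-c\cV .
\]
Since $\kappa_E>0$, the empty state can be reached from every state. The second criterion of Section \ref{sec:model} applies, and the stationary distribution charges the empty state.
\end{proof}

Without coagulation, the exit rate has to compete with the growth of the population. Start from one compartment in state $x$ with $\kappa_I=\kappa_E=\kappa_C=0$, and let $\Pi_tf(x)$ be the expected sum of $f$ over the compartments present at time $t$. Define
\[
\kappa^*=\sup_{x:\,\mu(x)>0}\ \limsup_{t\to\infty}\frac1t\log\Pi_t1(x)\ \ge0 .
\]

\begin{theorem}\label{thm:threshold}
Suppose that the chemistry is weakly reversible, $\kappa_C=0$ and $\kappa_I>0$. For every $F$ and $\psi$, we have $\kappa^*<\infty$, and the following hold.
\begin{enumerate}
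\item[(a)] If $\kappa_E>\kappa^*$ and $\sum_x\mu(x)\log(1+|x|)<\infty$, then the state with no compartments is positive recurrent.
\item[(b)] If $\kappa_E<\kappa^*$, then $C(N(t))\to\infty$ almost surely, so every state is transient.
\end{enumerate}
\end{theorem}

\begin{proof}
Inequality \eqref{eq:branch} with $q=2$ gives $\Pi_t1(x)\le Ke^{Kt}(1+|x|)^2$, so $\kappa^*<\infty$. Now take $V$ with $q=3$ and any $\varepsilon>0$. The first inequality in \eqref{eq:branch} gives
\begin{equation}\label{eq:Pi}
\Pi_1V\le e^\varepsilon V+K\int_0^1\Pi_t1\,dt\le e^{2\varepsilon}V+K\one_B
\end{equation}
for some finite set $B$.

Call the descendants of one compartment a \emph{family}. Families evolve independently. Exits act as independent killing, so survival becomes less likely as the exit rate $\kappa$ grows, and the mean operator is $e^{-\kappa t}\Pi_t$. Let $\mathcal X$ be the set of states that can occur in a family founded by an inflow. Let $\kappa_s$ be the infimum of the exit rates $\kappa>0$ at which every family founded in $\mathcal X$ dies out almost surely. A first moment bound gives $\kappa_s\le\kappa^*$. We claim that, for each $\kappa>\kappa_s$,
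\begin{equation}\label{eq:claim}
\Pi_k1(x)\le Ke^{\kappa k}(1+|x|)^3\qquad(x\in\mathcal X,\ k=0,1,2,\dots).
\end{equation}
Since $\Pi_t1$ is nondecreasing in $t$, this implies $\kappa_s=\kappa^*$.

To prove the claim, fix $\kappa'\in(\kappa_s,\kappa)$ and choose $\varepsilon$ with $\theta=e^{2\varepsilon-\kappa'}<1$. Replace $B$ by $B\cap\mathcal X$, and observe a family with exit rate $\kappa'$ at integer times. By \eqref{eq:Pi}, the expected number of descendants that are in $B$ at time $k\ge1$, with no ancestor in $B$ at times $1,\dots,k-1$, is at most $K\theta^{k-1}V(x)$. So the compartments observed in $B$ form a Galton--Watson process with finitely many types and finite means. It dies out from every type, so its mean matrix has spectral radius at most one \cite[Chapter V]{AN}.

Raising the exit rate to $\kappa$ multiplies each entry of this matrix by at most $e^{\kappa'-\kappa}<1$. Consequently $\sum_ke^{-\kappa k}\Pi_k\one_B\le KV$ on $\mathcal X$. Iterating \eqref{eq:Pi} now gives
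\[
e^{-\kappa k}\Pi_kV\le\theta^kV+K\sum_{j<k}e^{-\kappa j}\Pi_j\one_B\le KV,
\]
which proves \eqref{eq:claim}.

For (a), choose $\kappa\in(\kappa^*,\kappa_E)$. A family founded in $x\in\mathcal X$ is alive at time $k$ with probability at most $K(1+|x|)^3e^{-(\kappa_E-\kappa)k}$. Its mean lifetime is therefore at most $K\log(2+|x|)$. Starting from the empty state, the number of living families is an $M/G/\infty$ queue with finite mean service time. Its busy periods have finite mean, which proves (a).

For (b), we have $\kappa_E<\kappa_s$, so a family founded in some state of $\mathcal X$ survives with positive probability. Each inflow then independently founds a surviving family with a fixed positive probability. Infinitely many do so, and $C(N(t))\to\infty$.
\end{proof}

For the one-species model of \cite{AHR}, the threshold is explicit.

\begin{cor}\label{cor:gap}
Let the chemistry be $0\leftrightarrows S$, with production constant $\kappa_b>0$ and degradation constant $\kappa_d>0$. Let $F(x)=\kappa_Fx$, $\kappa_C=0$ and $\kappa_I>0$. If $\kappa_b\kappa_F>\kappa_E^2+\kappa_E\kappa_d$, then every state is transient, for all $\psi$ and $\mu$.
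\end{cor}

\begin{proof}
Without inflows and exits, the means $\bar C$ and $\bar M$ satisfy $\bar C'=\kappa_F\bar M$ and $\bar M'=\kappa_b\bar C-\kappa_d\bar M$. The moment bounds from \eqref{eq:branch} justify these equations. So $\kappa^*$ is the positive root of $\kappa^2+\kappa\kappa_d=\kappa_b\kappa_F$, and Theorem \ref{thm:threshold}(b) applies.
\end{proof}

\begin{remark}
Two cases are left open for weakly reversible chemistry. One is the critical value $\kappa_E=\kappa^*$. The other is coagulation with binomial sharing when there are several species and only one of them drives fragmentation. The proof of Proposition \ref{prop:drift} uses $F(x)\ge\kappa_F'|x|$ to keep compartments of comparable size, so it does not cover that case.\hfill$\triangle$
\end{remark}

\appendix
\section{Construction of the Lyapunov Functions}\label{app}

This appendix proves Proposition \ref{prop:key}. The chemistry is weakly reversible, and $\eta\in(0,1)$ is fixed. We first build a barrier for one weight vector $w$, valid where $x_i$ is about $R^{w_i}$. We then select finitely many weight vectors and combine their barriers.

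\subsection{One Weight Vector}

Fix $w\in[0,1]^d$ with $\max_iw_i=1$. Let $I=\{i:w_i>0\}$ and let $J$ be its complement. We treat the species in $I$ as unlimited and work on $\Omega=\ZZ^I\times\ZZ_{\ge0}^J$. The \emph{height} of $x\in\Omega$ is $h(x)=w\cdot x$. Each reaction $\nu\to\nu'$ with $x_J\ge\nu_J$ gives a \emph{move} from $x$ to $x'=x-\nu+\nu'$. The \emph{level} of this move is $h(x-\nu)$. It lies in both $[h(x)-m,h(x)]$ and $[h(x')-m,h(x')]$.

By weak reversibility, every move can be undone by moves of the same level: add $x-\nu$ to a path from $\nu'$ to $\nu$. So reachability by moves of level at most $\ell$ is an equivalence relation. Write $[x]_\ell$ for the class of $x$, and $[x]_{<\ell}$ for its class under moves of level less than $\ell$.

Translation by a vector in $\ZZ^I$ preserves moves and shifts all heights and levels equally. Translation by a vector in $\ZZ_{\ge0}^J$ preserves moves, heights and levels. We use Dickson's lemma in two forms: an upper set in $\ZZ^J_{\ge0}$ has finitely many minimal elements, and there is no infinite strictly increasing sequence of upper sets. For a finite $\Delta\subset(0,\infty)$, let $\Delta^*$ be the set of finite sums of elements of $\Delta$, including $0$. This set is locally finite.

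\begin{lemma}\label{lem:descent}
There is a finite $\Delta\subset(0,\infty)$ with the following property. In every class $[x]_\ell$ or $[x]_{<\ell}$, either the heights are unbounded below, or there is a least height and every height exceeds it by an element of $\Delta^*$.
\end{lemma}

\begin{proof}
For $s\in\RR$, let $U_s$ be the set of $x_J$ such that $[x]_{h(x)+s}$ contains a state lower than $x$. Let $U_s^\Delta\subset U_s$ consist of those $x_J$ for which this state can be taken lower by an element of $\Delta$. Both are upper sets, are nondecreasing in $s$, and are empty for $s<-m$. Say that $\Delta$ \emph{serves} $s$ if $U_s^\Delta=U_s$. It suffices to find a finite $\Delta$ that serves every $s$, because we can then descend within any class by steps in $\Delta$ for as long as a lower state exists. By Dickson's lemma, any $\Delta$ can be enlarged to serve one given $s$.

We claim that if $\Delta$ fails to serve some value, then there is a least such value. Let $s$ be the infimum of the failures, and suppose that $\Delta$ serves $s$. Take $x$ with $x_J\notin U_s$. No state of $[x]_{h(x)+s}$ is lower than $x$. If a state $x'$ in this class is higher than $x$, then $x'_J\in U_{s'}$ with $s'=s-h(x')+h(x)<s$. So the class contains a state lower than $x'$ by an element of $\Delta$. Repeating this shows that $h(x')-h(x)\in\Delta^*$.

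Every move from this class therefore has level in $h(x)+\Delta^*-\{w\cdot\nu\}$, where $\nu$ ranges over the complexes. This set is locally finite. So there is $\epsilon>0$, independent of $x$, with $[x]_{h(x)+s+\epsilon}=[x]_{h(x)+s}$. Thus $U_{s+\epsilon}=U_s$, and $\Delta$ serves all of $[s,s+\epsilon]$. This contradiction proves the claim.

Start from $\Delta=\emptyset$ and repeatedly enlarge $\Delta$ to serve its least failure. The successive failures satisfy $s_1<s_2<\cdots$. Moreover $U_{s_{j+1}}\ne U_{s_j}$, since otherwise a set serving $s_j$ would also serve $s_{j+1}$. By Dickson's lemma the procedure stops.
\end{proof}

\begin{lemma}\label{lem:barrier}
There is $\delta(w)>0$ such that the following holds for all large $R$ and all $a\in\RR$. There is a function $\varphi:\Omega\to[0,1]$, Borel in $a$, with $\varphi=0$ on $\{h\le a\}$ and $\varphi=1$ on $\{h>a+m+1\}$. If $\varphi(x)<1$, and the moves from $x$ are given any rates $q_{\nu\to\nu'}\in[R^{w\cdot\nu-\delta(w)},R^{w\cdot\nu+\delta(w)}]$, then
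\begin{equation}\label{eq:barrier}
\sum_{\text{moves from }x}q_{\nu\to\nu'}\big(\varphi(x')-\varphi(x)\big)\le R^{-\eta/2}-\one_{\{h(x)>a+\eta\}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $B=\{h\le a\}$. Set $\beta=-\infty$ on $B$, and for $x\notin B$ set
\[
\beta(x)=\inf\{\ell:[x]_\ell\cap B\ne\emptyset\}\in[h(x)-m,\infty].
\]
If a move of level $\ell$ joins $x$ and $x'$, in either direction, then $\beta(x')\le\max\{\beta(x),\ell\}$.

\medskip\noindent\textbf{Step 1 (Finitely many relative heights).}
Let $\Sigma=\Delta^*\cap[0,m+1]$ and $\Gamma=\Sigma-\Sigma+\{w\cdot\nu\}$, a finite set. Suppose that $x\notin B$ and $b=\beta(x)\le a+1$. If $[x]_b$ or $[x]_{<b}$ misses $B$, then its heights lie in $(a,a+m+1]$. By Lemma \ref{lem:descent}, every move from that class then has level in $h(x)-\Gamma$.

If $[x]_b$ missed $B$, we would thus have $[x]_\ell=[x]_b$ for $\ell$ slightly above $b$, contrary to the definition of $b$. So $[x]_b$ meets $B$. Since $[x]_{<b}$ does not, some move from $[x]_{<b}$ has level exactly $b$. Hence
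\[
h(x)-\beta(x)\in\Gamma .
\]
It follows that there is $\gamma\in(0,1]$, depending only on $w$, with two properties for all such $x$. Every move from $x$ of level above $b$ has level at least $b+\gamma$. Every move from $x$ to a state with $\beta(x')<b$ has $\beta(x')\le b-\gamma$.

\medskip\noindent\textbf{Step 2 (Ranking the states).}
Fix a finite value $b\le a+1$ of $\beta$. Put $X_b=\{\beta=b\}$ and $A_0=\{\beta<b\}$. As long as $X_b\not\subset A_k$, let $\ell_k$ be the least level of a move from $X_b\setminus A_k$ into $A_k$. Obtain $A_{k+1}$ by adding to $A_k$ all states of $X_b$ that have a move into $A_k$ of level $\ell_k$.

A path from $X_b\setminus A_k$ to $B$ with levels at most $b$ stays in $A_0\cup X_b$, so it contains a move from $X_b\setminus A_k$ into $A_k$. Only finitely many levels occur, by Step 1. Thus $\ell_k$ exists and $\ell_k\le b$. Every move from $X_b$ into $A_0$ has level at least $b$, so $\ell_0=b$.

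By induction, each $A_k$ is invariant under translations in $\ZZ^I$ of height zero, and is closed under adding vectors of $\ZZ_{\ge0}^J$. The part of $A_k$ with heights in $b+\Gamma$ is therefore described by finitely many upper sets, one for each height. By Dickson's lemma the ranking stops.

The number of steps is bounded by some $k_0$ that depends only on $w$. To see this, note that $b$ is a level, so after a translation in $\ZZ^I$ we may assume $b=0$ and $a\ge-1$. Let $\Gamma'$ be the union of $\Gamma$ and its translates by the numbers $w\cdot(\nu'-\nu)$. The ranking depends on $a$ only through which of the classes $[x]_0$ and $[x]_{<0}$ with $h(x)\in\Gamma'$ meet $B$. By Lemma \ref{lem:descent}, each of these classes is unbounded below or has its least height in $\Gamma'-\Delta^*$. That set has finitely many elements in $[-1,\infty)$, so only finitely many rankings occur.

\medskip\noindent\textbf{Step 3 (The function).}
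Put $\theta=\eta/(10m)$ and choose $\delta=\delta(w)>0$ with $(3k_0+3)\delta\le\theta\gamma$. Write
\[
\alpha_b=R^{-a-\theta(b-a)-3\eta/4}\qquad(b\in\RR).
\]
Let $\varphi=0$ on $B$ and $\varphi=1$ on $\{\beta>a+1\}$. For $x\in X_b$ with $x\in A_{k+1}\setminus A_k$, let
\[
\varphi(x)=\min\Big\{1,\ \alpha_b\sum_{j=0}^kR^{\ell_j-3j\delta}\Big\}.
\]
For large $R$ the sum lies between $R^b$ and $2R^b$. The quantity $\alpha_bR^b$ increases with $b$ and is at least $1$ for $b\ge a+1$. Hence, for every real $\ell$,
\begin{equation}\label{eq:phi}
\varphi(x')\le2\alpha_\ell R^\ell\qquad\text{whenever }\beta(x')\le\ell .
\end{equation}
As a function of $a$, the value $\beta(x)$ is monotone with countable range, and for each $b$ the ranking is piecewise constant. So $\varphi(x)$ is Borel in $a$.

A move from $x$ of level $\ell$ has rate between $R^{h(x)-\ell-\delta}$ and $R^{h(x)-\ell+\delta}$. If $x\in B$, then by \eqref{eq:phi} such a move contributes at most
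\[
2\alpha_\ell R^{h(x)+\delta}\le2R^{\theta m+\delta-3\eta/4}\le2R^{-3\eta/5}
\]
to \eqref{eq:barrier}, where we used $\ell\ge h(x)-m$ and $h(x)\le a$. This proves \eqref{eq:barrier} on $B$.

Now let $x\in X_b$ with $x\in A_{k+1}\setminus A_k$ and $\varphi(x)<1$. Write $D=\alpha_bR^{h(x)-3k\delta}$. If a move from $x$ ends in $A_0$, then $\beta(x')\le b-\gamma$, so $\varphi(x')\le\frac12\alpha_bR^b\le\frac12\varphi(x)$. In particular, no move into $A_{k+1}$ increases $\varphi$. Three further bounds hold.
\begin{itemize}
\item One move of level $\ell_k$ leads into $A_k$. It lowers $\varphi$ by at least $\frac12\alpha_bR^{\ell_k-3k\delta}$, so it contributes at most $-\frac12DR^{-\delta}$.
\item Suppose that a move of level $\ell\le b$ ends in $A_{k'+1}\setminus A_{k'}$ with $k'>k$. The path that undoes it stays in $A_0\cup X_b$ and enters $A_j$ for each $j\in(k,k']$. So $\ell_j\le\ell$ for these $j$, and $\varphi$ increases by at most $2\alpha_bR^{\ell-3(k+1)\delta}$. The contribution is at most $2DR^{-2\delta}$.
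\item A move of level $\ell>b$ has $\ell\ge b+\gamma$. By \eqref{eq:phi}, it contributes at most $2\alpha_bR^{h(x)+\delta-\theta\gamma}\le2DR^{-2\delta}$.
\end{itemize}
For large $R$ the total is at most $-\frac14DR^{-\delta}$. If $h(x)>a+\eta$, then $DR^{-\delta}\ge R^{\eta/4-2\theta}\ge R^{\eta/20}$, so the total is at most $-1$.
\end{proof}

\subsection{Finitely Many Weight Vectors}

For $w\in[0,1]^d$ with $\max_iw_i=1$, choose a tolerance $\tol(w)>0$ that is invariant under permutations of $w$ and is at most
\[
\min\Big\{\frac18,\ \frac{\delta(w)}{2m},\ \frac12\min_{w_i>0}w_i\Big\}.
\]
Say that $w$ \emph{fits} $x\in\RR^d_{\ge0}$ if $|\log_R\max(x_i,1)-w_i|\le\tol(w)$ for all $i$. Suppose that $w$ fits $x\in\ZZ^d_{\ge0}$ and $R$ is large. Then the reactions that can fire at $x$ are exactly the moves from $x$, and their mass-action rates satisfy the bounds in Lemma \ref{lem:barrier}.

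The following selection is a variant of the construction in \cite[Section 2]{OAI}, made homogeneous and random. A \emph{node} is a sequence $\sigma=(t_1,\dots,t_k)$ with $1=t_1\ge\dots\ge t_k\ge0$ and $k\le d$. Its \emph{tag} is $t_k$. By downward induction on $k$, we give each node a radius $r(\sigma)>0$ and, if $k<d$, finitely many children.

For $k=d$, put $r(\sigma)=\tol(\sigma)/2$. For $k<d$, choose $0=s_0<\dots<s_p=t_k$ with
\[
s_j-s_{j-1}<r(\sigma,s_{j-1})+r(\sigma,s_j)\qquad(1\le j\le p).
\]
Such a chain exists. Indeed, the supremum of the endpoints of such chains in $[0,t_k]$ is itself an endpoint, and a chain ending below $t_k$ can be extended. The children of $\sigma$ are the nodes $(\sigma,s_j)$. For $j\ge1$, choose a \emph{breakpoint} $b(\sigma,s_j)\in(s_{j-1},s_j)$ at distance less than $r(\sigma,s_{j-1})$ from $s_{j-1}$ and less than $r(\sigma,s_j)$ from $s_j$. Then choose $r(\sigma)\le\min_jr(\sigma,s_j)$, with $r(\sigma)<t_k-b(\sigma,s_p)$ if $p\ge1$.

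The node $(1)$ and its descendants form a finite tree, whose leaves lie in $[0,1]^d$. Breakpoints lie in $(0,1)$. They increase with the tag among siblings, and they strictly decrease along each branch. Choose $\zeta\in(0,\eta/10)$ such that $10\zeta$ is smaller than every radius in the tree, and smaller than the distance between any two distinct numbers among $0$, $1$ and the breakpoints.

For each node with a breakpoint, let $\xi_\sigma$ be uniform on $[0,\zeta]$, independently, and put
\[
\pi(\sigma)=R^{b(\sigma)-1+\xi_\sigma}.
\]
Put $\pi(\sigma)=0$ for the other nodes. For a leaf $t$, write $\sigma_k=(t_1,\dots,t_k)$ and $\pi_t=\sum_k\pi(\sigma_k)$. Let $\mathcal W$ be the set of all permutations of leaves, and set $\pi_w=\pi_t$ when $w$ is a permutation of $t$. The gauge is
\[
\Phi(x)=\max_{w\in\mathcal W}f_w(x),\qquad f_w(x)=\frac{w\cdot x}{1+\pi_w}.
\]
Since $(1,\dots,1)$ is a leaf and $\pi_w\le R^{-\zeta}$ for large $R$, property (i) holds. Put $H=m+2$.

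\begin{lemma}\label{lem:select}
Let $R$ be large. Suppose that $x_1\ge\dots\ge x_d\ge0$ and $a=\Phi(x)\in[R^{1-2\zeta},R^{1+2\zeta}]$, and that $w\in\mathcal W$ has $f_w(x)\ge a-2H$. Then $w$ is a leaf and $w$ fits $x$. Moreover, with $\sigma_k=(w_1,\dots,w_k)$:
\begin{enumerate}
\item[(a)] $x_k\ge ca\pi(\sigma_k)$, and $x_k\le Ka\pi(\sigma')$ for each sibling $\sigma'$ of $\sigma_k$ with a larger tag;
\item[(b)] if $w_k>w_{k+1}$, then $x_k\ge R^{2\zeta}(1+x_{k+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $w\cdot x-a\pi_w$ the score of $w$. The largest score is $a$, and the given $w$ has score at least $a-4H$. For a node with a breakpoint, $a\pi(\sigma)$ lies between $R^{b(\sigma)-2\zeta}$ and $R^{b(\sigma)+3\zeta}$. These numbers are therefore at least $R^{8\zeta}$, and distinct breakpoints give values that differ by a factor of at least $R^{5\zeta}$.

Assume first that $w$ is a leaf. Let $k\ge2$ and $Z_k=x_k+\dots+x_d\in[x_k,dx_k]$. Let $\sigma'$ be a sibling of $\sigma_k$ with tag $s'$. The coordinates and nodes from depth $k$ onward contribute at most $w_kZ_k-a\pi(\sigma_k)$ to the score of $w$. For the leaf below $\sigma'$ whose remaining tags all equal $s'$, they contribute at least $s'Z_k-2a\pi(\sigma')$. Hence
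\[
(s'-w_k)Z_k\le2a\pi(\sigma')-a\pi(\sigma_k)+4H .
\]
Taking $s'>w_k$ gives the upper bound in (a). If $w_k>0$, taking $s'=0$ gives the lower bound. In the remaining cases the lower bound is trivial.

We next show by induction on $k$ that $|\log_R\max(x_k,1)-w_k|\le r(\sigma_k)+4\zeta$. This implies that $w$ fits $x$, because $r(\sigma_k)\le\tol(w)/2$ and $4\zeta\le\tol(w)/2$. For $k=1$, use $x_1\asymp a$. For $k\ge2$, the lower bound follows from (a) and the choice of $b(\sigma_k)$, or is trivial if $w_k=0$. The upper bound follows from (a) applied to the next larger sibling. If there is none, then $w_k=w_{k-1}$, and we use $x_k\le x_{k-1}$ and $r(\sigma_{k-1})\le r(\sigma_k)$.

If $w_k>w_{k+1}$, then $\sigma_{k+1}$ has a larger sibling. Its breakpoint is below $b(\sigma_k)$, or below $1$ when $k=1$. So (b) follows from (a) and $x_1\asymp a$.

For general $w$, the decreasing rearrangement $t$ of $w$ has at least the same score, so (b) holds for $t$. Summation by parts gives
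\[
t\cdot x-w\cdot x=\sum_{k<d}(x_k-x_{k+1})\sum_{i\le k}(t_i-w_i),
\]
and all terms are nonnegative. If $w\ne t$, the inner sum is positive for some $k$ with $t_k>t_{k+1}$. The scores then differ by at least $cR^{2\zeta}>4H$, which is impossible.
\end{proof}

Since $\Phi$ is symmetric, the lemma applies to any $x$ after sorting its coordinates.

\subsection{Proof of Proposition \ref{prop:key}}

Property (i) was checked above. Throughout, $R$ is large.

\medskip\noindent\textbf{Property (ii).}
Let $w$ attain the maximum at $z=x-y/2$. Some coordinate has $y_i\ge|y|/d$, and then $z_i\ge R^{1/3}/(2d)$. Since $w$ fits $z$, we have $w_i\ge1/5$. Therefore
\[
\Phi(x)\ge f_w(x)=\Phi(z)+f_w(y/2)\ge\Phi(x-y)+|y|/(20d).
\]

\medskip\noindent\textbf{Property (iii).}
Assume $x_1\ge\dots\ge x_d$. Let $t$ attain the maximum at $x/2$ and let $t'$ attain it at $Y$, with ties broken by a fixed order. The vectors $Y$ and $x-Y$ have the same law, and $t$ is independent of $Y$. So the expectation in (iii) equals $2\EE[f_{t'}(Y)-f_t(Y)]$.

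By Hoeffding's inequality, outside an event of probability at most $Ke^{-cR^\zeta}$ we have
\begin{equation}\label{eq:good}
|Y_i-x_i/2|\le x_i/10+R^\zeta\qquad\text{for all }i.
\end{equation}
The exceptional event contributes a negligible amount, so assume \eqref{eq:good}. By Lemma \ref{lem:select}, $t$ is a leaf. By part (b) of the lemma applied to $Y$, the inequality $t'_i>t'_j$ forces $x_i>x_j$. So $t'$ is also a leaf. It suffices to bound the contribution of each fixed pair of distinct leaves $(t,t')$.

Let $k$ be the first index at which they differ. Let $\sigma$ be the depth-$k$ ancestor of the one with the larger $k$th entry. Apply part (a) at $x/2$ and at $Y$. One of these points has $k$th largest coordinate at least $c|x|\pi(\sigma)$, and the other has $k$th largest coordinate at most $K|x|\pi(\sigma)$. Since $|x|\pi(\sigma)\ge R^{8\zeta}$, \eqref{eq:good} gives
\begin{equation}\label{eq:window}
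cx_k/|x|\le\pi(\sigma)\le Kx_k/|x| .
\end{equation}
Consider the linear form
\[
D(z)=(1+\pi_t)\,t'\cdot z-(1+\pi_{t'})\,t\cdot z=(1+\pi_t)(t'-t)\cdot z+(\pi_t-\pi_{t'})\,t\cdot z .
\]
It is a multiple of $f_{t'}-f_t$ by a factor of at least $1$, and $D(x/2)\le0\le D(Y)$. Since $|\pi_t-\pi_{t'}|\le2\pi(\sigma)$, \eqref{eq:window} gives
\[
D(Y)-D(x/2)\le\Xi:=K\sum_{i\ge k}|Y_i-x_i/2|+K\frac{x_k}{|x|}\sum_i|Y_i-x_i/2| .
\]
Thus $f_{t'}(Y)-f_t(Y)\le\Xi$ and $|D(x/2)|\le\Xi$. The variable $\Xi$ depends only on $Y$, and $\EE\,\Xi^2\le Kx_k$.

Condition on $Y$ and on all the $\xi$'s except $\xi_\sigma$. Then $D(x/2)$ is an affine function of $\pi(\sigma)$ whose slope has absolute value at least $|x|/(2d)$. On the interval \eqref{eq:window}, the density of $\pi(\sigma)$ is at most $K|x|/(x_k\log R)$. So \eqref{eq:window} and $|D(x/2)|\le\Xi$ both hold with conditional probability at most $K\Xi/(x_k\log R)$. The pair $(t,t')$ therefore contributes at most
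\[
\frac{K\,\EE\,\Xi^2}{x_k\log R}\le\frac K{\log R}.
\]

\medskip\noindent\textbf{Property (iv).}
Fix $a\in[R^{1-\zeta},R^{1+\zeta}]$. For $w\in\mathcal W$, let $\varphi_w$ be given by Lemma \ref{lem:barrier} with threshold $a(1+\pi_w)$. On $\ZZ_{\ge0}^d$ define
\[
u_a=\min\Big\{1,\ \Lambda\sum_{w\in\mathcal W}\varphi_w\Big\},\qquad\chi_a=\one_{\{\Phi>a+\eta,\ u_a<1\}} .
\]
Then $u_a=0$ on $\{\Phi\le a\}$ and $u_a=1$ on $\{\Phi\ge a+H\}$. We claim that
\begin{equation}\label{eq:ua}
\cA u_a\le\Lambda\Big(|\mathcal W|R^{-\eta/2}\one_{\{|\Phi-a|<H\}}-\chi_a\Big).
\end{equation}
If $u_a(x)=1$, then $\cA u_a(x)\le0$ and $\chi_a(x)=0$. Otherwise $\Phi(x)<a+H$, every $\varphi_w(x)$ is less than $1$, and $\cA u_a(x)\le\Lambda\sum_w\cA\varphi_w(x)$.

If $w\cdot x\le a(1+\pi_w)-m$, then $\varphi_w$ vanishes at $x$ and after any one reaction, so $w$ contributes nothing. Every other $w$ has $f_w(x)>a-m$. For such $w$ we have $|\Phi(x)-a|<H$, and $w$ fits $x$ by Lemma \ref{lem:select}, so \eqref{eq:barrier} applies. If $\Phi(x)>a+\eta$, then some $w$ has $w\cdot x>a(1+\pi_w)+\eta$, and this supplies the negative term. This proves \eqref{eq:ua}.

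Finally, set
\[
g=G(0)+\int G'(a)\,u_a\,da .
\]
Since $\one_{\{a\le\Phi-H\}}\le u_a\le\one_{\{a<\Phi\}}$, we have $G(\Phi-H)\le g\le G(\Phi)$. Since $\one_{\{a<\Phi\}}-u_a\le\one_{\{a<\Phi\le a+\eta\}}+\chi_a$, we have
\[
G(\Phi)-g\le\eta+\int G'(a)\,\chi_a\,da .
\]
Integrating \eqref{eq:ua} gives
\[
\cA g\le2H|\mathcal W|\Lambda R^{-\eta/2}-\Lambda\int G'(a)\,\chi_a\,da .
\]
Add $\rho\le\Lambda$ times the first inequality to the second. Since $2H|\mathcal W|R^{-\eta/2}\le R^{-\eta/3}$ for large $R$, this proves (iv).\hfill$\square$

\end{document}
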